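\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\Rl{R_{\lambda}}
\def\bk{{\mathbf k}}
\def\bu{{\mathbf u}}
\def\bv{{\mathbf v}}

\begin{document}
\title{Optimal bounds on the approach to the four-fifths law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The maximum $K_{max}$ of the function $-S_3(r)/\epsilon r$ is bounded for
stationary Navier--Stokes flows, without assuming isotropy or any scaling law.
If the force removes energy from no Fourier mode, we prove that
$4/5-0.918\,\lambda/L_f\le K_{max}\le 0.833$, where $\lambda$ is the Taylor
microscale and $L_f$ the forcing scale. The best possible lower bound is
determined for every $\lambda/L_f\le 1/2$, by constructing exact smooth
solutions which come arbitrarily close to it. At fixed dimensionless
dissipation, the slowest approach to the four-fifths law is therefore as
$\Rl^{-1}$, with a maximum located at $1.27\sqrt{\lambda L_f}$. The usual
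$\Rl^{-6/5}$ law does not follow from the equations of motion alone.
\end{abstract}
\maketitle

The energy budget of isotropic turbulence ties together the longitudinal
structure functions $S_2(r)$ and $S_3(r)$~\cite{K41}. For a stationary flow,
with the forcing kept to lowest order in $r$~\cite{Novikov}, it can be written
as:
\begin{equation}
K(r)\equiv-\frac{S_3}{\epsilon r}
=\frac45-\frac{6\nu}{\epsilon r}\frac{dS_2}{dr}-\frac27\frac{r^2}{L_f^2},
\label{kol}
\end{equation}
with $\epsilon$ the mean power per unit mass, $\nu$ the viscosity and $L_f$ the
forcing scale. Moisy, Tabeling and Willaime~\cite{MTW} found that their helium
data follow Eq.~(\ref{kol}) within 3\%. By inserting the two-thirds law for
$S_2$, they also obtained the dependence on the Reynolds number $\Rl$ of the
maximum $K_{max}$ of $K(r)$, and of its position $l_s$:
\begin{equation}
\frac45-K_{max}\propto\Rl^{-6/5},\qquad l_s\propto L_f\Rl^{-3/5}.
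\label{mtw}
\end{equation}
Laws of this type were derived by several authors~\cite{Qian,Lind,Lund}, and
have been confronted with experiments and closures~\cite{AB,TSC}. They all rest
on a model for $S_2$ or on a similarity hypothesis. Rigorous work has dealt
mostly with the limit itself~\cite{NT,BCPW,HPZZ}; in particular, the
angle-averaged $K(r)$ tends to $4/5$ for $\lambda\ll r\ll L_f$, where $\lambda$
is the Taylor microscale~\cite{BCPW}. For the spectral flux through a wavenumber
$k$, the viscous correction is known to be at most of order
$(k\lambda)^2$~\cite{FMRT}. To our knowledge, how far $K_{max}$ can actually lie
from $4/5$ in a Navier--Stokes flow has not been determined. This Letter answers
the question, at finite Reynolds number. The bounds have a short proof; most of
the work goes into showing that the dynamics allows nothing better.

The system we consider is an incompressible fluid in a periodic cube, driven by
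a body force $\mathbf f$; the velocity $\bu$ and the force have zero spatial
mean. Brackets denote an average over space, and over time or realizations. As
in Refs.~\cite{NT,BCPW}, the structure functions are also averaged over the
direction of the separation. Let $e_\bk=\langle|\hat\bu_\bk|^2\rangle$, and let
$F_\bk$ and $T_\bk$ be the mean powers given to the mode $\bk$ by the force and
by the nonlinear term. We call a flow stationary if $\langle|\bu|^3\rangle$ is
finite and:
\begin{equation}
T_\bk+F_\bk=\nu k^2e_\bk,\qquad
\nu\sum k^2e_\bk\le\epsilon\equiv\sum F_\bk .
\label{budget}
\end{equation}
Smooth steady or time-periodic solutions qualify, with equality. So do the
stationary weak solutions of Ref.~\cite{BCPW}, for which the force is white in
time. We set:
\begin{equation}
3u^2=\sum e_\bk,\quad \lambda^2=\frac{15\nu u^2}{\epsilon},\quad
\frac5{L_f^2}=\frac1\epsilon\sum k^2F_\bk,\quad
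\sigma=\frac\lambda{L_f}=\frac{15}{C_\epsilon\Rl},
\label{defs}
\end{equation}
where $\Rl=u\lambda/\nu$ and $C_\epsilon=\epsilon L_f/u^3$. We will see that
this $L_f$ is the one of Eq.~(\ref{kol}). We assume that $F_\bk\ge0$ for all
$\bk$, which is automatic for a white-in-time force; the other case is discussed
below.

The results involve the spherical Bessel functions $j_n$. We write
$\phi(z)=15j_2(z)/z^2$. The maximum of $j_2$ is $j_*=0.30679\ldots$, reached at
$z_0=3.3421\ldots$, and the first positive zero of $j_3$ is $z_1=6.9879\ldots$

Our first result is that {\it every such flow with $\sigma\le1$ satisfies:}
\begin{equation}
\frac45-A\,\sigma\ \le\ K_-(\sigma)\ \le\ K_{max}\ \le\ K_+,
\label{main}
\end{equation}
{\it where $K_{max}=\sup_rK(r)$,
$A=\frac85(15j_*/14)^{1/2}\simeq0.9173$,
$K_+=\frac45[1-\phi(z_1)]\simeq0.8329$, and:}
\begin{equation}
K_-(\sigma)=\frac45\max_{0<z\le z_1}
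\left[\phi(z)-\frac{15j_*\sigma^2}{z^2}\right]
=\frac45-A\sigma+O(\sigma^2).
\label{Kminus}
\end{equation}

Our second result is that these bounds are optimal. Let $\delta>0$ be
arbitrarily small.

(i) {\it For every $0<\sigma_0\le1/2$ and every $R>0$, there is a smooth
time-periodic solution of the Navier--Stokes equations, forced on finitely many
modes with all $F_\bk\ge0$, such that:}
\begin{equation}
\sigma=\sigma_0[1+O(\delta)],\quad \Rl=R\,[1+O(\delta)],\quad
K_{max}\le K_-(\sigma_0)+O(\delta\sigma_0).
\label{sharp}
\end{equation}

(ii) {\it Fix $\gamma>0$ and the product $R\sigma_0$, that is, $C_\epsilon$. For
all large enough $R$, these solutions can be taken with the same box and the
same finite set of forced modes, and with $|\bu|\le R^\gamma u$ and
$|\mathbf f|\le R^\gamma u^2/L_f$ at all points and times.}

(iii) {\it There are also smooth time-periodic solutions, forced as in (i), with
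$K_{max}\ge K_+-O(\delta)$.}

\noindent
Unless otherwise stated, the constants in $O(\cdot)$, and the positive constants
$c$ and $C$, depend at most on $\gamma$. By (i), no larger continuous function
of $\sigma$ and $\Rl$ can replace $K_-$ for $\sigma\le1/2$. By (ii), the
inequality $4/5-K_{max}\le15A/(C_\epsilon\Rl)$ has the best exponent and the
best prefactor in the usual limit of fixed large scales and vanishing viscosity.

We begin with the exact form of Eq.~(\ref{kol}), which is classical for
isotropic flows (see, e.g., Ref.~\cite{TSC}). Let a bar denote the average over
unit vectors $\mathbf n$. Expanding the cube of the increment gives
$S_3=6\,\overline{n_in_jn_l\langle u_iu_j(\mathbf x)\,
u_l(\mathbf x+r\mathbf n)\rangle}$. Differentiating
$\overline{e^{ir\bk\cdot\mathbf n}}=j_0(kr)$ three times with respect to $\bk$
gives:
\[
\overline{n_in_jn_l\,e^{ir\bk\cdot\mathbf n}}
=\frac{ir}{15}\,\phi(kr)\,(k_i\delta_{jl}+k_j\delta_{il})
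+\text{terms proportional to }k_l .
\]
The last terms drop out by incompressibility. Since
$T_\bk={\rm Re}\langle ik_i\,\widehat{u_iu_j}^{\,*}\,\hat u_j\rangle$, we get
$S_3=\frac45r\sum\phi(kr)T_\bk$. This identity passes from smooth fields to
those with $\langle|\bu|^3\rangle<\infty$, because $\phi(z)=O(z^{-3})$. With
Eq.~(\ref{budget}), it yields:
\begin{equation}
\frac54K(r)=\frac1\epsilon\sum F_\bk\,\phi(kr)
-\frac\nu\epsilon\sum k^2e_\bk\,\phi(kr).
\label{exact}
\end{equation}
In the same way, $S_2=\frac23\sum e_\bk[1-3j_1(kr)/kr]$, which shows that the
last sum gives the viscous term of Eq.~(\ref{kol}). Poisson's integral
$\phi(z)=\frac{15}{16}\int_{-1}^1(1-t^2)^2\cos zt\,dt$ implies:
\begin{equation}
|\phi(z)|\le1,\qquad 0\le\phi(z)-1+\frac{z^2}{14}\le\frac{z^4}{504},
\label{taylor}
\end{equation}
so that the first sum, expanded to order $r^2$, gives the other two terms.

Two more properties of $\phi$ are needed. First, its first two derivatives with
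respect to $z^2$ are $-15j_3/2z^3$ and $15j_4/4z^4$. As $j_3$ and $j_4$ are
positive below $z_1$, $\phi$ is there a decreasing convex function of $z^2$.
Second, $\phi''+6\phi'/z+\phi=0$, so that $\phi^2+\phi'^2$ decreases. Hence
$|\phi(z)|\le-\phi(z_1)\simeq0.0411$ for $z\ge z_1$.

Thus $\phi(z_1)$ is the absolute minimum of $\phi$, and Eq.~(\ref{exact}) gives
$K\le K_+$. Moreover, $\phi(\min(z,z_1))$ is convex in $z^2$ and lies below
$\phi(z)$. We apply Jensen's inequality to the first sum in Eq.~(\ref{exact}),
and $k^2\phi(kr)\le15j_*/r^2$ to the second. With $z=\sqrt5\,r/L_f\le z_1$, the
result is:
\begin{equation}
\frac54K(r)\ge\phi(z)-\frac{15j_*\sigma^2}{z^2}
\ge1-\frac5{14}\frac{r^2}{L_f^2}-3j_*\frac{\lambda^2}{r^2}.
\label{point}
\end{equation}
The last expression is largest at the scale:
\begin{equation}
r_*=(42j_*/5)^{1/4}\sqrt{\lambda L_f}\simeq1.267\sqrt{\lambda L_f},
\label{rstar}
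\end{equation}
where it equals $1-\frac54A\sigma$. This proves Eq.~(\ref{main}). If some
$F_\bk$ are negative, with $L_f^2$ still positive, Eq.~(\ref{taylor}) shows that
the bound $\frac45-A\sigma$ is lowered by at most
$(j_*\lambda^2L_f^2/75\epsilon)\sum k^4\max(-F_\bk,0)$, a term of second order
in $\lambda$.

We now look for the spectrum which saturates Eq.~(\ref{point}). The units are
chosen such that $\nu=1$ and the injection wavenumber is 1, so that
$L_f=\sqrt5$. Let $\sigma_0\le1/2$. Since
$1-z^2/18\le105j_3(z)/z^3\le1$, the equation $r_0j_3(r_0)=2j_*\sigma_0^2$ has a
root $0<r_0<2.3$. We define:
\begin{equation}
\kappa_0=z_0/r_0,\qquad d_0=\kappa_0^2\sigma_0^2,\qquad
G(r)=\phi(r)-d_0\,\phi(\kappa_0r).
\label{G}
\end{equation}
The same bounds on $j_3$ show that $d_0<0.92$, and that $r_0^2$ and $d_0$ lie
between $c\sigma_0$ and $C\sigma_0$. The function $G$ is the right hand side of
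Eq.~(\ref{exact}) when all the energy sits at the wavenumber $\kappa_0>1$, where
it dissipates the fraction $d_0$ of the power. We claim that:
\begin{equation}
\max_rG(r)=G(r_0)=\tfrac54K_-(\sigma_0).
\label{Gmax}
\end{equation}
Indeed, $G'(r_0)=0$ by the choice of $r_0$, because $j_2'(z_0)=0$. With
$\chi(z)=15j_3(z)/z^3$, one has
$G'=r\chi(r)[d_0\kappa_0^2\chi(\kappa_0r)/\chi(r)-1]$. The ratio
$\chi(\kappa_0r)/\chi(r)$ is the product of the factors
$(z_m^2-\kappa_0^2r^2)/(z_m^2-r^2)$ over the positive zeros $z_m$ of $j_3$. It
therefore decreases for $r<r_1\equiv z_1/\kappa_0$, so that $G$ rises up to
$r_0$ and falls between $r_0$ and $r_1$. Next, $r_1<5$ and
$\phi(5)>0.08>|\phi(z_1)|$. Beyond $r_1$, neither term of $G$ can then exceed
its value at $r_1$, and the maximum is at $r_0$. Finally,
$G(r)\ge\phi(r)-15j_*\sigma_0^2/r^2$, with equality at $r_0$. This proves
Eq.~(\ref{Gmax}) and, with Eq.~(\ref{taylor}), the expansion in
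Eq.~(\ref{Kminus}).

The remaining fraction $1-d_0$ of the power must be dissipated with almost no
energy. It cannot be put at a single high wavenumber, because the negative lobe
of $\phi$ would raise $K_{max}$. We spread it according to a power law. Take
$\gamma\le1/2$ (with $\gamma=1/2$ for statement (i)), and define $p<2$ by
$1/p=1/2+\gamma$. Let $\kappa_j=(1+\delta)^j\kappa_0$, and let $n$ be the first
integer with $(\kappa_0/\kappa_n)^p\le\delta d_0$. For $1\le j\le n$, we set
$d_j=b\,(\kappa_j^p-\kappa_{j-1}^p)/\kappa_n^p$, where $b\le1$ is fixed by
$\sum_0^nd_j=1$. Comparison with an integral gives:
\begin{equation}
\sum_{j=1}^n\frac{d_j}{\kappa_j^2}
\le\frac{p}{2-p}\,\frac{(\kappa_0/\kappa_n)^p}{\kappa_0^2}
\le C\delta\sigma_0^2 .
\label{tail1}
\end{equation}
Let $\omega(z)=\min(1,z^{-2})$. For any given constant $C$, and $\delta$ small
enough, one also has:
\begin{equation}
\sum_{j=1}^nd_j\,[\phi(\kappa_jr)-C\delta\,\omega(\kappa_jr)]\ge-\delta d_0
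\qquad\text{for all }r.
\label{tail2}
\end{equation}
To see this, note that $\int_0^zt\phi\,dt=5[1-3j_1(z)/z]\ge c\min(z^2,1)$. An
integration by parts gives $\int_0^zt^{p-1}\phi\,dt\ge c\min(z^p,1)$, whereas
$\int_0^zt^{p-1}\omega\,dt\le C\min(z^p,1)$; both use $p<2$. Since
$|z\phi'|\le C\omega$, the sum in Eq.~(\ref{tail2}) is at least
$bp\kappa_n^{-p}\int_{\kappa_0}^{\kappa_n}
[\phi(kr)-C'\delta\omega(kr)]k^{p-1}dk$, with a larger constant $C'$. If the
integral started at 0, this would be positive for small $\delta$. The missing
part is at most $(\kappa_0/\kappa_n)^p$, and Eq.~(\ref{tail2}) follows.

It remains to produce this spectrum with a Navier--Stokes flow. We take
$\bu=(\bv,w)$ independent of the third coordinate, in a box of side $2\pi L$,
with $L$ an integer. Such flows have served to construct examples of anomalous
dissipation~\cite{BDL,Ches}. At each time, the planar velocity $\bv$ is a
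parallel shear along $x$ or $y$, so that $\bv\cdot\nabla\bv=0$. With the force
$\mathbf f=(\partial_t\bv-\Delta\bv,\;g(t)\cos x)$ and a constant pressure, the
equations reduce to:
\begin{equation}
\partial_tw+\bv\cdot\nabla w=\Delta w+g(t)\cos x .
\label{scalar}
\end{equation}
All shears, as well as $g$, are applied in smooth pulses. We denote by
$\|\cdot\|$ the spatial rms value.

We first need a way of erasing $w$. Take $L=1$, $g=0$, and fix $m>0$. {\it For
small $\tau$, the norm of any $w$ of zero mean can be reduced by a factor
$\tau^m$ within a time $\tau$, by sinusoidal shears of displacement
$B=\tau^{-\gamma}$.} The number of shears and the threshold on $\tau$ depend
only on $m$ and $\gamma$. We use the random phases of
Pierrehumbert~\cite{Pier}, whose effect on scalar decay is well
studied~\cite{HV,CIS}; here is a direct proof of the form we need.

Let $\bv=a(t)\cos(y+\alpha)\,\mathbf e_x$, where $a\ge0$ has duration $t_1$ and
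integral $B$. This shear conserves $k_x$. By the Feynman--Kac formula, it
multiplies $e^{i\bk\cdot\mathbf x}$ by $e^{-k_x^2t_1}$ and by an average of
functions $\exp[i\theta+iZ\cos(y+\theta')]$. The average is over Brownian paths
$Y$ of variance $2t$, the phases $\theta,\theta'$ are independent of $y$, and
$Z=|k_x\int a(t_1-t)e^{iY(t)}dt|$. One has $Z\ge B|k_x|/2$ unless $\max|Y|>1$,
an event of probability at most $2e^{-1/4t_1}$. The Fourier coefficients of each
function have moduli $|J_l(Z)|$, and:
\[
\Big|\sum_lJ_l^2(Z)e^{ils}\Big|=\big|J_0\big(2Z\sin\tfrac s2\big)\big|
\le\big|2Z\sin\tfrac s2\big|^{-1/2}.
\]
Integrating against $e^{-il_0s}$ times the Fej\'er kernel of order
$2\lceil Q\rceil$, we find $\sum_{|l-l_0|<Q}J_l^2(Z)\le C(Q/Z)^{1/2}$, for any
integer $l_0$ and $Q\ge1$. By convexity, a mode with $k_x\ne0$ thus sends into
the band $|k_y|<Q$ a fraction of its energy which is at most:
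\begin{equation}
C\left(\frac{Q}{B|k_x|}\right)^{1/2}+2e^{-1/4t_1}.
\label{band}
\end{equation}
If $\alpha$ is uniformly distributed, the contributions of different initial
modes to a given final mode are uncorrelated, and their mean energies add up.

We now alternate such shears along $x$ and $y$, with independent phases, $t_1$
being a fixed fraction of $\tau$. Let $Q_j=B^{(j-1)/2}$. After the $j$-th shear,
the modes whose wavenumber across that shear is below $Q_j$ hold, on average, at
most a fraction $CjB^{-1/4}$ of the initial energy. This follows by induction
from Eq.~(\ref{band}); at the first step, the modes with $k_x=0$ simply keep
their $k_y\ne0$. Once $Q_j\ge1/\tau$, the next shear damps all the other modes
by $e^{-t_1/\tau^2}$. A bounded number of shears therefore multiplies the mean
energy by $O(\tau^{\gamma/4})$, and a bounded number of repetitions brings this
factor below $\tau^{2m}$. Some choice of the phases does at least as well as the
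average, which proves the claim. By rescaling, in a box of any size, $w$ can be
reduced by any factor in any time.

We next build a cycle which injects energy at the wavenumber 1 and dissipates it
near a prescribed wavenumber $\kappa>1$. It uses nearly triangular shears, as in
Ref.~\cite{DEIJ}. Take $N=1$ for statement (i), and an integer $N\ge1/\gamma$
for statement (ii). Let $h$ be a trigonometric polynomial of period $2\pi$ and
zero mean, with $|h'|\le1$ and $\|1-h'^2\|\le\delta^2/N$; a Fej\'er mean of the
square wave provides $h'$. Let $t_0=\delta^2/\kappa^2$. Starting from $w=0$, a
pulse of $g$ of duration $t_0$ creates $w=\sqrt2\cos x$. This wave is then wound
up during another time $t_0$. Without diffusion, it would become
$w^0=\sqrt2\cos\Phi$, where $\Phi$ is the advected coordinate $x$. We arrange
that $|\nabla\Phi|\le2\kappa$ throughout, and that at the end:
\begin{equation}
\big\|\kappa^2-|\nabla\Phi|^2\big\|+\|\Delta\Phi\|\le3\delta^2\kappa^2 .
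\label{eik}
\end{equation}

For statement (i), one shear along $x$ is enough, with displacement $HLh(y/L)$
and $H^2=\kappa^2-1$. Then $|\nabla\Phi|^2=1+H^2h'^2$ and
$\Delta\Phi=-Hh''/L$, so that Eq.~(\ref{eik}) holds for all $\kappa$ if
$L\ge\|h''\|/\delta^2$. For statement (ii), we take $L=1$ and apply $N$ shears
alternately along $x$ and $y$, with displacements $Hh(y)$, $Hh(x)$, \ldots, and
$H=\kappa^{1/N}$. The chain rule gives, by induction on the number of shears:
\[
|\nabla\Phi|=H^N\prod_{j=1}^N|h'(\xi_j)|+O(H^{N-1}),\qquad
|\nabla\nabla\Phi|=O(H^{2N-1}),
\]
with constants depending on $h$ and $N$. Here $\xi_j$ is the coordinate of the
fluid particle across the $j$-th shear. Each $\xi_j$ is uniformly distributed,
since shears preserve area. As $1-\prod h'^2(\xi_j)\le\sum[1-h'^2(\xi_j)]$,
Eq.~(\ref{eik}) holds for large $\kappa$, and so does
$|\nabla\Phi|\le(1+H)^N\le2\kappa$.

Equation~(\ref{eik}) implies $\|(\Delta+\kappa^2)w^0\|\le5\delta^2\kappa^2$. The
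part of $w^0$ lying outside the shell $|k-\kappa|\le\delta\kappa$ thus has a
norm of at most $5\delta$. Diffusion changes little during the winding, because
$\frac d{dt}\|w-w^0\|^2\le\frac12\|\nabla w^0\|^2\le4\kappa^2$, whence
$\|w-w^0\|\le2\delta$. The norm of $w$ is then $1+O(\delta)$ in the shell and
$O(\delta)$ outside. We let $w$ decay with $\bv=0$ for a time
$\kappa^{-2}\ln(1/\delta)$, erase what is left within a time $t_0$, and wait for
another time $t_0$. The last step turns a small norm into a small maximum, since
$\max|e^{t_0\Delta}w|\le CLt_0^{-1/2}\|w\|$. The cycle ends with a residue
$\max|w|\le\mu$, where $\mu\le\delta$ is chosen below.

The integral $2\int|\hat w_\bk|^2dt$ over the cycle sums to
$[1+O(\delta)]/\kappa^2$ in the shell, and to $O(\delta)/\kappa^2$ outside.
These are the contributions of the free decay, and the four short stages add
only $O(t_0)$. The energy balance gives $2\int\|\nabla w\|^2dt=1+O(\delta)$, so
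that all but a fraction $O(\delta)$ of the dissipation occurs in the shell. If
$D_\bk$ is the fraction dissipated in the mode $\bk$, we obtain:
\begin{equation}
\sum\frac{D_\bk}{k^2}=\frac{1+O(\delta)}{\kappa^2},\qquad
\Big|\sum D_\bk\,\phi(kr)-\phi(\kappa r)\Big|\le C\delta\,\omega(\kappa r).
\label{cycle}
\end{equation}
For $\kappa r\le1$, the second estimate holds because $\phi$ and $z\phi'$ are
bounded. For $\kappa r\ge1$, one writes the sum as
$15r^{-2}\sum D_\bk k^{-2}j_2(kr)$, and uses that $j_2$ and $zj_2'$ are bounded.
The error has the form which Eq.~(\ref{tail2}) tolerates.

The cycles are now assembled into a flow of period $T$. Let
$\epsilon_0=3R^2/5\sigma_0^4$. For $j=0,\ldots,n$, we run
$\lceil\kappa_j^2\rceil$ identical cycles of wavenumber $\kappa_j$. We multiply
their $w$ and $g$ by an amplitude $W_j$, chosen so that together they dissipate
the energy $d_j\epsilon_0T$. By Eqs.~(\ref{G}) and (\ref{tail1}),
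$W\equiv\max W_j\le C\sigma_0(\epsilon_0T)^{1/2}$. Let $M$ be the total number
of cycles. They last for a time $T_a\le C(n+1)\ln(1/\delta)$, and $\bv$ and $g$
vanish during the rest of the period. If each residue were discarded,
Eqs.~(\ref{tail1}), (\ref{tail2}) and (\ref{cycle}) would give
$\langle|\nabla w|^2\rangle=\epsilon_0$ and:
\begin{equation}
\langle w^2\rangle=\epsilon_0\sigma_0^2[1+O(\delta)],\qquad
\sum D^w_\bk\,\phi(kr)\ge d_0\,\phi(\kappa_0r)-C\delta\sigma_0 ,
\label{total}
\end{equation}
for all $r$, where $D^w_\bk$ is the normalized dissipation spectrum of $w$.

An exact solution is obtained by adding a periodic field $\rho$, which receives
the residue at the end of each cycle and otherwise obeys Eq.~(\ref{scalar}) with
$g=0$. We take $T-T_a\ge CL^2$, so that diffusion halves $\max|\rho|$ during the
idle time. By the maximum principle, the map over one period is then a
contraction on fields of zero mean. Hence $\rho$ exists, and
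$|\rho|\le2M\mu W$. The sum is a periodic solution of Eq.~(\ref{scalar}), smooth
by parabolic regularity. Adding up the jumps of $\|\rho\|^2$ gives
$\int_0^T\|\nabla\rho\|^2dt\le2(M\mu W)^2$. We choose $\mu=\delta/LM$. With
Poincar\'e's inequality, both $\langle|\nabla\rho|^2\rangle$ and
$\langle\rho^2\rangle$ are then at most $C\delta^2\sigma_0^2\epsilon_0$. By the
Schwarz inequality, $\rho$ changes $\langle w^2\rangle$ by a relative amount
$O(\delta)$, and the dissipation spectrum by $O(\delta\sigma_0\epsilon_0)$ in
total absolute value. Equation~(\ref{total}) therefore holds for the exact
solution.

The component $w$ receives the power
$\epsilon_w=\langle|\nabla w|^2\rangle$, entirely at $k=1$. Each mode of $\bv$
receives exactly what it dissipates. Thus all $F_\bk\ge0$, and $\bv$ cancels
from the right hand side of Eq.~(\ref{exact}), except through $\epsilon$:
\begin{equation}
\frac54\,\frac\epsilon{\epsilon_w}K(r)=\phi(r)-\sum D^w_\bk\,\phi(kr)
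\le G(r)+C\delta\sigma_0 .
\label{final}
\end{equation}
As $\epsilon_w\le\epsilon$ and $K_->0$, Eq.~(\ref{Gmax}) gives the bound on
$K_{max}$ in Eq.~(\ref{sharp}). The shears do not depend on $T$. For large $T$,
their relative contributions to $u^2$, $\epsilon$ and $\sum k^2F_\bk$ are below
$\delta$. Then $L_f=\sqrt5$, $\lambda=\sqrt5\,\sigma_0$ and $\Rl=R$, up to
factors $1+O(\delta)$, and statement (i) is proved. For statement (iii), we use
cycles of a single large wavenumber $\kappa$, with $\sigma_0=1/\kappa$.
Equation~(\ref{cycle}) then gives
$\frac54K(z_1/\kappa)=\phi(z_1/\kappa)-\phi(z_1)+O(\delta)$, as required.

For statement (ii), we let $\sigma_0\to0$, and now allow the constants to depend
on $\delta$ and $R\sigma_0$. The box is fixed, and the forced modes are those of
$h$ and of the cosine, along $x$ and $y$. One has
$c\le u\sigma_0^2\le C$, $\kappa_0\ge c\sigma_0^{-1/2}$,
$\kappa_n\le C\sigma_0^{-1-\gamma}$ and $T_a\le C\ln(1/\sigma_0)$. Since $M$
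grows at most as a power of $1/\sigma_0$, and $t_0\le C\sigma_0$, the erasure
with $\tau=t_0$ and a fixed $m$ achieves the required $\mu$. All the shears then
satisfy $|\bv|\le C\kappa_n^{2+2\gamma}\le Cu\,\sigma_0^{-5\gamma}$. We take
$T=\sigma_0^{-12\gamma}$, which gives
$\langle|\bv|^2\rangle/u^2\le C\sigma_0^{2\gamma}\ln(1/\sigma_0)\to0$. As $\bv$
has a fixed set of modes, its relative contributions to $\epsilon$ and
$\sum k^2F_\bk$ vanish as well. The maximum principle gives
$|w|\le CW\le Cu\,\sigma_0^{-6\gamma}$. No pulse is shorter than
$c/\kappa_n^2$, so that $|\mathbf f|\le Cu^2\sigma_0^{-8\gamma}$. Replacing
$\gamma$ by $\gamma/9$ completes the proof.

The position of the maximum can also be found for these flows. By
Eqs.~(\ref{main}) and (\ref{final}), $G(l_s)$ lies within $O(\delta\sigma_0)$ of
$G(r_0)$. As $\sigma_0\to0$ at fixed $s=r/r_0$, the ratio $(1-G)/\sigma_0$ tends
to $\frac58A\,[s^2+\phi(z_0s)/\phi(z_0)]$. Up to $s=z_1/z_0$, this function is
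strictly convex in $s^2$, with its minimum at $s=1$; beyond, we have seen that
$G\le G(r_1)$. Hence $l_s/r_*\to1$ as $\sigma_0$ and $\delta$ tend to zero. The
exponents $6/5$ and $3/5$ of Eq.~(\ref{mtw}) are thus replaced by $1$ and $1/2$.

The extremal flows are anisotropic, the time dependence of their forcing is
tuned to the Reynolds number, and we make no claim about their stability. They
do not conflict with the measurements, but they show that Eq.~(\ref{mtw}) needs
an additional hypothesis. For an inequality, a one-sided hypothesis suffices. By
Eqs.~(\ref{exact}) and (\ref{taylor}), $K(r)$ is never smaller than the right
hand side of Eq.~(\ref{kol}). Averaging over $0<r<\ell$ with the weight
$2r/\ell^2$, we get:
\begin{equation}
K_{max}\ge\frac45-\frac{\ell^2}{7L_f^2}
-\frac{12\nu S_2(\ell)}{\epsilon\ell^2}.
\end{equation}
Let $\eta=(\nu^3/\epsilon)^{1/4}$. If $S_2(\ell)\le c_0(\epsilon\ell)^{2/3}$ at
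the single scale $\ell=L_f^{3/5}\eta^{2/5}$, the deficit $4/5-K_{max}$ is at
most $(\frac17+12c_0)(\eta/L_f)^{4/5}$, which is of order $\Rl^{-6/5}$.

The general bound is not far from the published data, if these are treated as
homogeneous and isotropic. At $\Rl=720$, Ref.~\cite{MTW} reports
$L_f=964\,\eta$, while $\lambda=15^{1/4}\Rl^{1/2}\eta\simeq53\,\eta$.
Equation~(\ref{main}) then gives $K_{max}\gtrsim0.75$, with no adjustable
parameter, and the law fitted in that work gives $0.78$. In general, the common
estimate $\frac54\max_r(-S_3/r)$ of $\epsilon$ is never too high by more than
4.2\%, and it is too low by less than 3\% as soon as $L_f\ge39\lambda$.

In summary, we have determined the extreme values which the maximum of
$-S_3/\epsilon r$ can take in a stationary Navier--Stokes flow whose forcing
removes energy from no mode. For $\lambda\le L_f/2$, the lowest value is
$K_-(\lambda/L_f)\simeq4/5-0.917\,\lambda/L_f$, and the highest over all flows
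is $0.833$. Both are approached by exact smooth solutions. At fixed
$C_\epsilon$, the deficit with respect to four-fifths always vanishes at least
as fast as $\Rl^{-1}$, and any faster law requires information on the energy
spectrum.

\begin{thebibliography}{99}
\bibitem{K41} A. N. Kolmogorov, Dokl. Akad. Nauk SSSR {\bf 32}, 16 (1941).
\bibitem{Novikov} E. A. Novikov, Sov. Phys. JETP {\bf 20}, 1290 (1965).
\bibitem{MTW} F. Moisy, P. Tabeling and H. Willaime, Phys. Rev. Lett. {\bf 82},
3994 (1999); arXiv:chao-dyn/9812002.
\bibitem{Qian} J. Qian, Phys. Rev. E {\bf 55}, 337 (1997); {\bf 60}, 3409
(1999).
\bibitem{Lind} E. Lindborg, Phys. Fluids {\bf 11}, 510 (1999).
\bibitem{Lund} T. S. Lundgren, Phys. Fluids {\bf 14}, 638 (2002); {\bf 15},
1074 (2003).
\bibitem{AB} R. A. Antonia and P. Burattini, J. Fluid Mech. {\bf 550}, 175
(2006).
\bibitem{TSC} J. Tchoufag, P. Sagaut and C. Cambon, Phys. Fluids {\bf 24},
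015107 (2012).
\bibitem{NT} Q. Nie and S. Tanveer, Proc. R. Soc. Lond. A {\bf 455}, 1615
(1999).
\bibitem{BCPW} J. Bedrossian, M. Coti Zelati, S. Punshon-Smith and F. Weber,
Commun. Math. Phys. {\bf 367}, 1045 (2019); arXiv:1803.09695.
\bibitem{HPZZ} M. Hofmanov\'a, U. Pappalettera, R. Zhu and X. Zhu,
{\it Kolmogorov 4/5 law for the forced 3D Navier--Stokes equations}, Stoch.
Partial Differ. Equ. Anal. Comput. (2025).
\bibitem{FMRT} C. Foias, O. Manley, R. Rosa and R. Temam, C. R. Acad. Sci.
Paris, S\'er. I {\bf 333}, 499 (2001).
\bibitem{BDL} E. Bru\`e and C. De Lellis, Commun. Math. Phys. {\bf 400}, 1507
(2023); arXiv:2207.06301.
\bibitem{Ches} A. Cheskidov, arXiv:2311.04182.
\bibitem{Pier} R. T. Pierrehumbert, Chaos Solitons Fractals {\bf 4}, 1091
(1994).
\bibitem{HV} P. H. Haynes and J. Vanneste, Phys. Fluids {\bf 17}, 097103
(2005).
\bibitem{CIS} W. Cooperman, G. Iyer and S. Son, arXiv:2403.19858.
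\bibitem{DEIJ} T. D. Drivas, T. M. Elgindi, G. Iyer and I.-J. Jeong, Arch.
Ration. Mech. Anal. {\bf 243}, 1151 (2022).
\end{thebibliography}
\end{document}
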